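\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Lap}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The exact range of validity of spectral expansions for L\'evy processes on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a L\'evy process with completely monotone jumps, killed when it leaves the positive half-line. If its characteristic exponent grows faster than the logarithm, we prove eigenfunction expansions for the survival probability when $t>\beta x$, and for the transition density when $t>\max(\beta x,\hat\beta y)$. The constants $\beta,\hat\beta\in[0,\infty]$ are read off from the exponent, and we show that they cannot be lowered. This gives a necessary and sufficient condition for the transition density to have a spectral expansion at all times. For the non-symmetric stable processes of index $\alpha\le1$, which the theorem of Kuznetsov and Kwa\'snicki leaves out, we sum the divergent expansions and turn them into absolutely convergent integrals.
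\end{abstract}

\noindent{\it Keywords}: L\'evy process, stable process, first exit time, eigenfunctions, Wiener--Hopf factorization

\smallskip
\noindent{\it 2020 Mathematics Subject Classification}: 60G51, 60G52, 60J35, 47B35

\section{Introduction}

Let $X_t=\sqrt2\,W_t+2ct$ be a Brownian motion with drift, and let $T_0$ be its first exit time from $(0,\infty)$. The survival probability and the transition density of the killed process are given by the classical formulas
\begin{align*}
\p_x(T_0>t)&=\p_x(T_0=\infty)+\frac2\pi\int_0^\infty e^{-t(s^2+c^2)}\,e^{-cx}\sin(sx)\,\frac{s\,ds}{s^2+c^2},\\
p_t(x,y)&=\frac2\pi\int_0^\infty e^{-t(s^2+c^2)}\,e^{-cx}\sin(sx)\,e^{cy}\sin(sy)\,ds.
\end{align*}
The process is not symmetric, yet only real eigenvalues appear. The price is that either the eigenfunction or the co-eigenfunction grows exponentially. This does no harm here, because the rate of growth is the same for all eigenvalues. For a process with jumps the rate may increase with the eigenvalue, and it is then unclear whether such formulas survive.

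Symmetric processes with completely monotone jumps were treated in \cite{K11}. Kuznetsov and Kwa\'snicki \cite{KK} obtained both expansions for strictly stable processes of index $\alpha>1$. For $\alpha\le1$ they need the positivity parameter to satisfy $\rho\ge1/2$ in the first formula and $\rho=1/2$ in the second. The most general results known to us are those of Kwa\'snicki \cite{K25}. He constructed the eigenfunctions for all processes with completely monotone jumps and expanded the bivariate Laplace transform of $p_t(x,y)$. He then proved the two formulas under an angular condition and a growth condition, both recalled below. These conditions are only sufficient: for instance, they exclude some of the stable processes covered by \cite{KK}. Related expansions are known for stable processes killed at a point \cite{Mucha}, for self-similar semigroups \cite{PS} and for Toeplitz matrices \cite{KW}.

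In this paper we determine when the expansions hold, and we give formulas for the stable processes that were left out.

\subsection{L\'evy processes with completely monotone jumps}

Throughout, $X$ is a non-deterministic L\'evy process whose L\'evy measure has a density that is completely monotone in $|x|$ on each half-line. Equivalently \cite{Rogers,K19}, $\E_0[e^{zX_t}]=e^{t\psi(z)}$ for $z\in i\R$, where
\begin{equation}\label{psi}
\psi(z)=\sigma^2z^2+az+\int_{\R\setminus\{0\}}\Big(\frac z{s-z}-\frac{sz}{1+s^2}\Big)\mu(ds),\qquad z\in\C\setminus\R.
\end{equation}
Here $a\in\R$, $\mu\ge0$, $\int(1+s^2)^{-1}\mu(ds)<\infty$ and $(\sigma,\mu)\ne(0,0)$. The characteristic exponent is $\Psi(z)=-\psi(iz)$. A hat marks objects attached to the dual process $-X$, and $\Lap$ is the Laplace transform. Our basic hypothesis is
\begin{equation}\tag{H}\label{H}
|\Psi(z)|/\ln z\to\infty\quad\text{as }z\to+\infty.
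\end{equation}

Let $\C^+$ be the open upper half-plane. A \emph{Pick function} is a holomorphic map of $\C^+$ into its closure. A \emph{complete Bernstein function} is a Pick function that extends holomorphically across $(0,\infty)$ and is non-negative there. We use the following factorization theorem (\cite{Rogers}, \cite[Section~5]{K19}). If $f\not\equiv0$ and $-f(z)/z$ is a Pick function, then $f(z)=g(z)\hat g(-z)$ with complete Bernstein functions $g,\hat g$, which are unique up to reciprocal constant factors.

Assume \eqref{H}. By Lemma~\ref{spine} below, for each $\lambda>0$ there is exactly one point $w=w(\lambda)$ with $\im w\ge0$ such that
\begin{equation}\label{fact}
\psi(z)+\lambda=(z-w)(z-\bar w)D(z),\qquad D(z)=\int\frac s{s-z}\,m(ds),
\end{equation}
for a finite positive measure $m$ on $(\R\cup\{\infty\})\setminus\{0\}$. If $\psi(z)=-\lambda$ has a solution in $\C^+$, that solution is $w$; otherwise $w$ is real. The non-real part of the curve $w(\lambda)$ is the \emph{spine} of \cite{K19}, rotated by a right angle.

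Since $zD(z)$ is a Pick function, we can write $1/D(z)=g_\lambda(z)\hat g_\lambda(-z)$ with $g_\lambda(1)=\hat g_\lambda(1)$. We define the eigenfunctions and co-eigenfunctions by
\begin{equation}\label{defF}
\Lap F_\lambda(\xi)=\frac{g_\lambda(\xi)}{(\xi-w)(\xi-\bar w)},\qquad
\Lap\hat F_\lambda(\xi)=\frac{\hat g_\lambda(\xi)}{(\xi+w)(\xi+\bar w)}
\end{equation}
for large $\xi$. Up to normalization, these are the functions introduced in \cite{K25}. Finally, we put
\begin{gather*}
r(\lambda)=|w(\lambda)|,\qquad b(\lambda)=\max(\re w(\lambda),0),\qquad \hat b(\lambda)=\max(-\re w(\lambda),0),\\
\beta=\limsup_{\lambda\to\infty}\frac{b(\lambda)}\lambda,\qquad \hat\beta=\limsup_{\lambda\to\infty}\frac{\hat b(\lambda)}\lambda.
\end{gather*}

\subsection{Main results}

Let $T_0$ be the first exit time of $X$ from $(0,\infty)$, and write $P_t(x,dy)=\p_x(X_t\in dy,\,T_0>t)$.

\begin{theorem}\label{T1}
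Assume \eqref{H}. Let $x>0$ and $t>\beta x$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{surv}
\p_x(T_0>t)=\p_x(T_0=\infty)+\frac1\pi\int_0^\infty e^{-t\lambda}F_\lambda(x)\,\frac{\hat g_\lambda(0)}{r(\lambda)^2}\,\im w(\lambda)\,d\lambda.
\end{equation}
\item[(ii)] On the set $\{y>0:\hat\beta y<t\}$ the measure $P_t(x,dy)$ has the density
\begin{equation}\label{dens}
p_t(x,y)=\frac1\pi\int_0^\infty e^{-t\lambda}F_\lambda(x)\hat F_\lambda(y)\,\im w(\lambda)\,d\lambda.
\end{equation}
\end{itemize}
Both integrals converge absolutely and locally uniformly.
\end{theorem}

The second result shows that these thresholds are exact. No other choice of eigenfunctions with real eigenvalues can do better.

\begin{theorem}\label{T2}
Let $t,x_0,y_0>0$, and let $\nu$ be a $\sigma$-finite measure on $[0,\infty)$.
\begin{itemize}
\item[(i)] Assume \eqref{H}. Suppose that $\p_x(T_0>s)=\int e^{-s\lambda}f(\lambda,x)\nu(d\lambda)$ for all $s\ge t$ and $x\in(0,x_0)$, where $e^{-t\lambda}f$ is integrable with respect to $\nu(d\lambda)dx$. Then $t\ge\beta x_0$.
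\item[(ii)] Assume \eqref{H}. Suppose that for all $s\ge t$ and $x\in(0,x_0)$ the measure $P_s(x,dy)$ has the density $\int e^{-s\lambda}f(\lambda,x,y)\nu(d\lambda)$ on $(0,y_0)$, where $e^{-t\lambda}f$ is integrable with respect to $\nu(d\lambda)dxdy$. Then $t\ge\max(\beta x_0,\hat\beta y_0)$.
\item[(iii)] If \eqref{H} fails, then for all small $s>0$ and all $x>0$ the measure $P_s(x,dy)$ does not have a bounded density in any neighbourhood of $x$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
The following are equivalent.
\begin{itemize}
\item[(a)] There are $f$ and $\nu$ such that, for all $t,x>0$, the measure $P_t(x,dy)$ has the density $\int e^{-t\lambda}f(\lambda,x,y)\nu(d\lambda)$, and for each $t$ the function $\int e^{-t\lambda}|f(\lambda,x,y)|\nu(d\lambda)$ is bounded on bounded sets.
\item[(b)] Condition \eqref{H} holds and $\re w(\lambda)=o(\lambda)$ as $\lambda\to\infty$.
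\end{itemize}
In this case \eqref{surv} and \eqref{dens} hold for all $t,x,y>0$. This is so, in particular, whenever $|\Psi(z)|/z\to\infty$.
\end{corollary}

Let us compare this with \cite[Theorem~1.2]{K25}. There \eqref{dens} is proved assuming that $\arg w(\lambda)$ eventually stays in $(\eps,\pi-\eps)$, and that for every $t>0$
\[
\int_{\{\im w>0\}}e^{s|\re w|-t\lambda}\,|dw|\le e^{C_t(1+s)^p},\qquad s>0,
\]
with some $p<\pi/(\pi-2\eps)$. These assumptions imply (b). Indeed, the case of small $s$ gives $\ln r(\lambda)=o(\lambda)$, and integration over the arc of unit length ending at $w(\lambda)$ gives $\re w(\lambda)=o(\lambda)$. For \eqref{surv}, Theorem~1.1 of \cite{K25} requires one-sided versions of both assumptions and a further condition near the origin. Under \eqref{H}, all of this is now replaced by $t>\beta x$.

Here are two examples, both obtained from \eqref{disc} below with $z=ir$. For a $1$-stable process with a non-symmetric L\'evy measure we have $|\Psi(z)|\asymp z\ln z$ and $|\re w|/|w|\to1$. The angular condition fails, but both expansions hold everywhere. For a process of bounded variation with drift $d>0$ we find $\beta=0$ and $\hat\beta=1/d$. Thus \eqref{surv} always holds, while \eqref{dens} holds for $y<dt$, and the constant $d$ cannot be increased.

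Now let $X$ be strictly stable, with $\Psi(z)=z^\alpha e^{\pi i\alpha(1/2-\rho)}$ for $z>0$, and put $\hat\rho=1-\rho$. Then $w(\lambda)=\lambda^{1/\alpha}e^{\pi i\rho}$. Up to duality, the case missing from \cite[Theorem~1]{KK} is $\alpha\le1$, $0<\rho<1/2$. Here $\hat\beta=0$, while $\beta=\cos\pi\rho$ for $\alpha=1$ and $\beta=\infty$ for $\alpha<1$. The eigenfunction found in \cite{KK} is
\begin{gather*}
F(x)=e^{x\cos\pi\rho}\sin(x\sin\pi\rho+\theta)-G(x),\qquad\theta=\tfrac\pi2\rho(1-\alpha\hat\rho),\\
G(x)=\frac{\sqrt\alpha}{2\pi}\sin(\pi\alpha\hat\rho)S_2(\alpha\rho)\int_0^\infty e^{-xz}z^{(\alpha\rho-1)/2}\Big|S_2\Big(1+\alpha+\frac{\alpha\hat\rho}2+\frac{i\alpha\ln z}{2\pi}\Big)\Big|^2dz,
\end{gather*}
where $S_2$ is the double sine function (see Appendix~\ref{app}). Exchanging $\rho$ and $\hat\rho$ gives $\hat F$.

\begin{theorem}\label{T3}
Let $0<\alpha\le1$ and $0<\rho<1/2$. Put $\varphi=\pi(1/2-\rho)$ and $K=\sqrt\alpha\,S_2(\alpha\hat\rho)/\pi$, and take any $p$ with $1<p<1/(1-2\rho)$. For all $t,x,y>0$,
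\begin{align*}
\p_x(T_0>t)&=K\lim_{\eps\downarrow0}\int_0^\infty e^{-t\lambda^\alpha-\eps\lambda^p}F(\lambda x)\frac{d\lambda}\lambda\\
&=K\int_0^\infty\Big(\im\big[e^{i\theta-t\Psi(\lambda)}(e^{i\lambda x}-1)\big]+e^{-t\lambda^\alpha}\big(G(0)-G(\lambda x)\big)\Big)\frac{d\lambda}\lambda,\\
p_t(x,y)&=\frac2\pi\lim_{\eps\downarrow0}\int_0^\infty e^{-t\lambda^\alpha-\eps\lambda^p}F(\lambda x)\hat F(\lambda y)\,d\lambda\\
&=\frac2\pi\int_0^\infty\Big(\im\big[e^{i(\theta+\varphi+\lambda x)-t\Psi(\lambda)}\hat F(e^{i\varphi}\lambda y)\big]-e^{-t\lambda^\alpha}G(\lambda x)\hat F(\lambda y)\Big)d\lambda.
\end{align*}
The integrals in the second and fourth lines converge absolutely.
\end{theorem}

Since $\hat p_t(x,y)=p_t(y,x)$, Theorem~\ref{T3} and \cite[Theorem~1]{KK} together cover every strictly stable process with two-sided jumps. By Theorems~\ref{T1} and~\ref{T2}, the factor $e^{-\eps\lambda^p}$ may be dropped when $\alpha=1$ and $t>x\cos\pi\rho$, whereas for $\alpha<1$ there is no absolutely convergent expansion in the exponentials $e^{-t\lambda}$.

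Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S2} and Theorem~\ref{T3} in Section~\ref{S3}. Section~\ref{S4} describes what remains open.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S2}

\subsection{The plan of the proofs}

We first recall the Wiener--Hopf factorization \cite[Chapter~6]{Kyp}. Assume \eqref{H}, so that $X$ is not a compound Poisson process. Let $\underline X$ be the running infimum and $e_q$ an independent exponential time of rate $q$. For $q>0$ and $\re\xi\ge0$ let
\[
\kappa(q,\xi)=\exp\Big(\int_0^\infty\E_0\big[e^{-t}-e^{-qt+\xi X_t};X_t<0\big]\frac{dt}t\Big).
\]
Then $\kappa(1,0)=1$, and
\begin{equation}\label{WH}
\E_0\big[e^{\xi\underline X_{e_q}}\big]=\frac{\kappa(q,0)}{\kappa(q,\xi)},\qquad q-\psi(z)=\kappa(q,z)\hat\kappa(q,-z).
\end{equation}
By \cite{Rogers}, $\kappa(q,\cdot)$ is a complete Bernstein function. The formula
\begin{equation}\label{ratio}
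\frac{\kappa(q,\xi)}{\kappa(1,\xi)}=\exp\Big(\int_0^\infty\frac{e^{-t}-e^{-qt}}t\,\E_0\big[e^{\xi X_t};X_t<0\big]dt\Big)
\end{equation}
extends $\kappa$ to $\re q>0$.

Let $U_q$ be the measure on $[0,\infty)$ with Laplace transform $1/\kappa(q,\cdot)$, and write $U\star v(z)=\int v(z+s)U(ds)$. For integrable $v$ and bounded $u$ on $(0,\infty)$ put
\[
H(t)=\int_0^\infty v(x)\int u(y)P_t(x,dy)\,dx,\qquad h=\Lap H.
\]
The variables $\underline X_{e_q}$ and $X_{e_q}-\underline X_{e_q}$ are independent, and the second has the law of the supremum at time $e_q$. Also, $\{T_0>t\}=\{\underline X_t>0\}$ almost surely. Hence
\begin{equation}\label{res}
h(q)=\int_0^\infty(U_q\star v)(z)\,(\hat U_q\star u)(z)\,dz,\qquad q>0.
\end{equation}

As in \cite{KK}, we continue $h$ to $\C\setminus(-\infty,0]$ and move the contour in the Laplace inversion onto the cut. For real $\xi>0$, the continuation of $\kappa(q,\xi)$ in $q$ is due to \cite{K19}. The new ingredient is a two-sided estimate for complex $q$ and $\xi$ (Lemma~\ref{bounds}), which shows that the growth of $h$ is governed by the zeros of $\kappa(q,\cdot)$. This leads both to the expansions and to their optimality.

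We prove the estimate first for \emph{hyperexponential} processes, by which we mean those with $\sigma>0$ and finitely supported $\mu$. Approximation by such processes is a familiar tool; see \cite{HK}. Approximate the finite measure $\sigma^2\delta_\infty+(1+s^2)^{-1}\mu(ds)$ weakly on $\R\cup\{\infty\}$ by finitely supported measures that charge $\infty$ but not $0$. This gives hyperexponential exponents $\psi_n$ converging to $\psi$ locally uniformly off $\R$. The processes converge in the Skorokhod topology, and $\p_0(X_t=0)=0$ for almost all $t$. So \eqref{WH} and \eqref{ratio} give $\kappa_n\to\kappa$ for $\re q>0$, $\re\xi\ge0$. A subscript $n$ will always refer to this sequence, and constants $C,c>0$ may change from line to line.

\subsection{Some preliminary results}

Much of the next lemma is known from \cite{K19,K25}, and \eqref{fact} is an instance of the factorization of generalized Nevanlinna functions \cite{DLLS}. We give a direct proof because we need the quantitative statements.

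\begin{lemma}\label{spine}
Do not assume \eqref{H}. For every $r>0$ there is a unique pair $(w,\lambda)$ with $|w|=r$, $\im w\ge0$ and $\lambda\in\R$ for which \eqref{fact} holds. It has the following properties.
\begin{itemize}
\item[(i)] $\lambda=r^2\int m(ds)>0$, and for $z\in\C^+$
\[
I(z):=\frac{\im(zD(z))}{\im z}=\int\frac{s^2\,m(ds)}{|s-z|^2}\ge\frac c{(1+|z|)^2(1+r)^2}.
\]
\item[(ii)] If $z\in\C^+$ and $|z|=r$, then
\begin{align}
\im\psi(z)&=2\re(z-w)\,I(z)\im z,\label{sign}\\
|\psi(z)+\lambda|^2&\le2\lambda\,\frac{|\re(z-w)|}{\im z}\,|\im\psi(z)|.\label{disc}
\end{align}
If moreover $\re z$ lies between $0$ and $\re w$, then $\re\psi(z)\le0$ and $\frac25\lambda\le|\psi(z)|\le\frac52\lambda$. In particular, $\frac25\lambda\le|\Psi(r)|\le\frac52\lambda$.
\item[(iii)] The triple $(w,\lambda,D)$ depends continuously on $(r,\psi)$, and $\lambda$ is a strictly increasing function of $r$ with limit $0$ at $0$.
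\end{itemize}
\end{lemma}

\begin{proof}
For $w\in\C^+$ let
\[
J(w)=\frac{\im\psi(w)}{\im w}=a+2\sigma^2\re w+\int\Big(\frac s{|s-w|^2}-\frac s{1+s^2}\Big)\mu(ds).
\]
Newton's interpolation formula with nodes $w,\bar w$ reads
\[
\psi(z)=\psi(w)+J(w)(z-w)+(z-w)(z-\bar w)\Big(\sigma^2+\int\frac s{s-z}\,\frac{\mu(ds)}{|s-w|^2}\Big).
\]
If $J$ has a zero on the semicircle $|w|=r$, this is \eqref{fact}. Otherwise we may assume, by duality, that $J>0$ there. On the semicircle, $s/|s-w|^2$ is an increasing function of $\re w$. Hence $J(w)$ decreases to some $J_0\ge0$ as $w\to-r$, and monotone convergence gives $\int(s+r)^{-2}\mu(ds)<\infty$. In the limit we obtain \eqref{fact} with $w=-r$, a real $\lambda$, and
\[
m=\sigma^2\delta_\infty+(s+r)^{-2}\mu(ds)+(J_0/r)\delta_{-r}.
\]
In both cases $m\ge\sigma^2\delta_\infty+|s-w|^{-2}\mu(ds)$, which gives the lower bound in (i).

Now take any representation \eqref{fact} with $|w|=r$. Letting $z\to0$ along $i\R$ gives $\lambda=r^2\int m(ds)$. For $|z|=r$ we have $(z-w)(z-\bar w)=2z\re(z-w)$, so
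\[
\psi(z)+\lambda=2\re(z-w)\,zD(z).
\]
This is \eqref{sign}. The Cauchy--Schwarz inequality gives $|zD(z)|^2\le\lambda I(z)$, and \eqref{disc} follows. If $\re z$ lies between $0$ and $\re w$, then $|\re(z-w)|\le r-|\re z|\le\im z$. By \eqref{disc}, $\psi(z)/\lambda$ then belongs to one of the closed unit discs centred at $-1\pm i$. This proves (ii).

By \eqref{sign}, the sign of $\im\psi$ on the semicircle determines $w$. By \eqref{fact}, $\lambda=-\psi(w+i0)$. So the representation is unique. The mass of $m$ is at most $\frac52r^{-2}|\Psi(r)|$, and continuity follows from uniqueness and weak compactness on $\R\cup\{\infty\}$. (An atom at $0$ does not contribute to $D$.)

Suppose that one value of $\lambda$ corresponds to two points $w_1\ne w_2$. Then
\[
\frac{(z-w_1)(z-\bar w_1)}{(z-w_2)(z-\bar w_2)}=\frac{zD_2(z)}{zD_1(z)}
\]
has no zeros, poles or negative values in $\C^+$. So $w_1$ and $w_2$ are real. But then the left side is negative on the semicircle with diameter $[w_1,w_2]$, a contradiction. Thus $r\mapsto\lambda$ is continuous and injective. It tends to $0$ at $0$ by (ii), so it is increasing.
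\end{proof}

From now on we assume \eqref{H}, except in the proof of Theorem~\ref{T2}(iii). By Lemma~\ref{spine}, we can use $\lambda\in(0,\infty)$ as the parameter, and
\begin{equation}\label{log}
\ln r(\lambda)=o(\lambda)\quad\text{as }\lambda\to\infty.
\end{equation}
We write $B(L)=\sup_{\lambda\le L}b(\lambda)$, so that $B(L)\le r(L)$.

We need three standard facts \cite{SSV} about a non-zero complete Bernstein function $g$. First, for $\re\xi\ge0$,
\[
2^{-1/2}g(|\xi|)\le|g(\xi)|\le2^{1/2}g(|\xi|)\le2^{1/2}g(1)(1+|\xi|).
\]
Second, $g(\xi)/\xi$ is the Laplace transform of a positive measure with no atoms in $(0,\infty)$. Third, the functions $g$ with $g(1)$ in a given compact subset of $(0,\infty)$ form a compact family.

\begin{lemma}\label{eigen}
The following statements and their duals hold.
\begin{itemize}
\item[(i)] $g_\lambda(1)\le C(1+r(\lambda))$.
\item[(ii)] $w(\lambda)$, $g_\lambda$ and $g_\lambda(0)$ depend continuously on $\lambda$, and they are the limits of the corresponding objects for $\psi_n$, locally uniformly in $\lambda>0$.
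\item[(iii)] $F_\lambda$ is continuous on $(0,\infty)$, and $|F_\lambda(x)|\le C(x_0)(1+r(\lambda))^2e^{xb(\lambda)}$ for $x\le x_0$.
\item[(iv)] If $x\le x'$ and $r(\lambda)x'\le1/2$, then $0\le F_\lambda(x)\le15F_\lambda(x')$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $g_\lambda(1)^2$ is within a factor $2$ of $1/|D(i)|$, and $|D(i)|\ge I(i)$. This gives (i). Convergence of $w$ and $D$ follows from Lemma~\ref{spine}(iii). Convergence of $g_\lambda$ then follows from compactness and the uniqueness of the factorization. As $g_\lambda(0)=\inf_{\xi>0}g_\lambda(\xi)$, both $g_\lambda(0)$ and $\hat g_\lambda(0)$ are upper semicontinuous in $(\lambda,\psi)$. Their product $r^2/\lambda$ is positive and continuous, so each of them is continuous.

By \eqref{defF}, $F_\lambda=\gamma*\omega$, where $\Lap\gamma(\xi)=g_\lambda(\xi)/\xi$ and
\[
\omega(x)=e^{x\re w}\Big(\cos(x\im w)+\re w\,\frac{\sin(x\im w)}{\im w}\Big).
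\]
The last fraction means $x$ when $w$ is real. We have $\gamma([0,x])\le e^xg_\lambda(1)$ and $|\omega(x)|\le(1+rx)e^{bx}$. If $rx\le1/2$, then $1/5\le\omega(x)\le3$. This gives (iii) and (iv).
\end{proof}

\subsection{Continuation of the Wiener--Hopf factors}

\begin{lemma}\label{hyper}
Let $X$ be hyperexponential. Then $\kappa(q,\xi)$ is rational in $\xi$, and it extends holomorphically to $q\in\C^+$ and continuously to $\im q\ge0$. For $\lambda>0$ there is $c_\lambda>0$ such that
\begin{equation}\label{bdry}
\kappa(-\lambda,\xi)=c_\lambda\frac{\xi-\bar w}{g_\lambda(\xi)},\qquad\hat\kappa(-\lambda,\xi)=\frac1{c_\lambda}\,\frac{\xi+w}{\hat g_\lambda(\xi)}.
\end{equation}
For $q,\xi\in\C^+$ we have $\kappa(q,\xi)\ne0$, and a continuous branch of the argument satisfies $|\arg\kappa(q,\xi)|\le\pi$.
\end{lemma}

\begin{proof}
For $q\in\C^+$ the equation $\psi(z)=q$ has no real roots. Let $Q_q$ be the monic polynomial whose zeros are the roots in the lower half-plane. It is holomorphic in $q$. As $q$ tends to a real point $q_0$, the cluster set of $Q_q$ is connected and finite, so $Q_q$ extends continuously to $\im q\ge0$. If all roots of $\psi(z)=q_0$ are simple, then the zeros of $Q_{q_0}$ are the roots in the lower half-plane together with the real roots at which $\psi'<0$.

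For $q>0$ the function $(\psi(z)-q)/z$ is a Pick function. So all roots are real and simple, and at each root $\psi'(z)$ has the sign of $z$. The factors in \eqref{WH} are found by sorting the zeros and poles of $q-\psi$ by sign. Therefore
\[
\kappa(q,\xi)=c\,Q_q(\xi)\Big/\prod_{s_k<0}(\xi-s_k),
\]
where $s_k$ are the atoms of $\mu$. The constant $c>0$ does not depend on $q$, because \eqref{ratio} tends to $1$ as $\xi\to+\infty$. This formula provides the extension, and the second identity in \eqref{WH} persists.

Let $q=-\lambda$, and suppose that all roots are simple. This excludes only finitely many $\lambda$, for which \eqref{bdry} follows by continuity. A root $z\ne w,\bar w$ is a zero of $D$. It is real, and $\psi'(z)=|z-w|^2D'(z)$ has the sign of $z$, because $zD(z)$ is a Pick function. If $w$ is real, it is a pole of $D$, and $\psi'(w)=-w\,m(\{w\})$. Hence the zeros of $Q_{-\lambda}$ are the negative zeros of $D$ and, unless $w<0$, the point $\bar w$. On the other hand, the zeros and poles of $1/g_\lambda$ are the negative zeros and poles of $D$. These poles are the points $s_k<0$ and, if $w<0$, the point $w$. This proves the first formula in \eqref{bdry}. The second follows from \eqref{fact} and \eqref{WH}.

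Finally, fix $\xi\in\C^+$ and consider
\[
\sum_{Q_q(z)=0}\arg(\xi-z)-\sum_{s_k<0}\arg(\xi-s_k),
\]
with each argument in $(0,\pi)$. This is a branch of $\arg\kappa(q,\xi)$, and it is bounded and harmonic in $q\in\C^+$. For $q>0$ it lies in $[0,\pi]$. For $q=-\lambda$ it equals $\arg(\xi-\bar w)-\arg g_\lambda(\xi)\in[-\pi,\pi]$. In both cases the branch is identified by letting $\re\xi\to+\infty$. The maximum principle completes the proof.
\end{proof}

Put $q_1=1+i$ and, for $q\in\C^+$,
\[
N(q)=\frac{(1+|q|)^2}{\im q},\qquad
\Delta(q,\xi)=\begin{cases}1&\text{if }\im\xi\ge0,\\[1mm]\dfrac{|q-\psi(\xi)|}{|q_1-\psi(\xi)|}&\text{if }\im\xi<0.\end{cases}
\]

\begin{lemma}\label{bounds}
The function $\kappa$ extends holomorphically to $\C^+\times\{\re\xi>0\}$, and $\kappa(\cdot,0)$ extends holomorphically to $\C^+$. For these arguments
\begin{equation}\label{two}
cN(q)^{-2}\Delta(q,\xi)\le|\kappa(q,\xi)|\le CN(q)^2(1+|\xi|)\Delta(q,\xi).
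\end{equation}
We always have $\Delta\le CN(q)$, and we have $\Delta\ge c/N(q)$ if $\re\xi>B(5|q|)$. The same holds for $\kappa_n$, with constants independent of $n$, and $\kappa_n\to\kappa$ locally uniformly.
\end{lemma}

\begin{proof}
We begin with $\Delta$. Let $\re\xi>0>\im\xi$, and choose $\lambda$ with $r(\lambda)=|\xi|$. If $\im\psi(\xi)\le0$, then $|q_1-\psi(\xi)|\ge1$ and $|q-\psi(\xi)|\ge\im q$.

If $\im\psi(\xi)>0$, then \eqref{sign} at $\bar\xi$ gives $0<\re\xi<\re w(\lambda)$. By Lemma~\ref{spine}(ii), $\re\psi(\xi)\le0$, so again $|q_1-\psi(\xi)|\ge1$. If in addition $\re\xi>B(5|q|)$, then $\lambda>5|q|$. Hence $|\psi(\xi)|\ge2|q|$, and again $|q-\psi(\xi)|\ge\im q$. The two claims about $\Delta$ now follow from the triangle inequality.

Next we prove \eqref{two} for $\kappa_n$. For $\xi\in\C^+$, Lemma~\ref{hyper} shows that $f=\kappa_n(\cdot,\xi)^{1/2}$ has non-negative real part. By the Schwarz--Pick lemma, $|f'(q)/f(q)|\le1/\im q$. The hyperbolic distance from $q_1$ to $q$ is at most $\ln(2N(q))$, so
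\begin{equation}\label{harnack}
|\kappa_n(q,\xi)/\kappa_n(q_1,\xi)|^{\pm1}\le4N(q)^2.
\end{equation}
By continuity this also holds for $\xi\ge0$. For $\im\xi<0$, \eqref{WH} gives
\[
\frac{\kappa_n(q,\xi)}{\kappa_n(q_1,\xi)}=\frac{q-\psi_n(\xi)}{q_1-\psi_n(\xi)}\cdot\frac{\hat\kappa_n(q_1,-\xi)}{\hat\kappa_n(q,-\xi)},
\]
and the dual of \eqref{harnack} applies to the last fraction. Moreover, for $\re\xi\ge0$, formula \eqref{ratio} gives $|\kappa_n(q_1,\xi)/\kappa_n(1,\xi)|^{\pm1}\le e$, while
\[
1\le|\kappa_n(1,\xi)|\le2^{1/2}\kappa_n(1,1)(1+|\xi|).
\]
This proves \eqref{two} for $\kappa_n$. The sequence $\kappa_n$ is thus locally bounded, and it converges when $\re q>0$. Vitali's theorem gives the remaining statements.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $M(\xi)$ be holomorphic and polynomially bounded for $\re\xi\ge c>0$. For $v\in C_c^\infty(\R)$ define
\[
[M]v(z)=\frac1{2\pi i}\int_{c+i\R}M(\xi)e^{-\xi z}\Big(\int e^{\xi x}v(x)\,dx\Big)d\xi.
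\]
This function does not change when $c$ is increased, and it vanishes to the right of the support of $v$. We have $[\xi M]v=-([M]v)'$, and $[\Lap U]v=U\star v$. If $v$ is supported in $(0,x_0)$, Plancherel's theorem gives
\begin{equation}\label{planch}
\|[M]v\|_{L^2(0,\infty)}\le e^{cx_0}\,\|v\|_2\sup_{\re\xi=c}|M(\xi)|.
\end{equation}
For the constant function we set $[M]1=M(0)$.

Fix a non-negative $v\in C_c^\infty(0,x_0)$. Let $u$ be either a non-negative function in $C_c^\infty(0,y_0)$ or the constant $1$. In the second case, all terms below that contain $y_0$ are to be omitted. Put
\[
V=[\Lap F_\lambda]v,\qquad W=[\Lap\hat F_\lambda]u,\qquad j(\lambda)=\tfrac1\pi V(0)W(0)\im w(\lambda).
\]
Thus $V(0)=\int F_\lambda v$, and $W(0)$ is either $\int\hat F_\lambda u$ or $\hat g_\lambda(0)/r^2$.

\begin{proposition}\label{P}
The function $h$ extends holomorphically to $\C\setminus(-\infty,0]$. Its restriction to $\C^+$ extends continuously to $\R\setminus\{0\}$, and it has the following properties.
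\begin{itemize}
\item[(i)] $\im h(-\lambda)=-\pi j(\lambda)$ for $\lambda>0$. For $\lambda\ge1/2$,
\[
|h(-\lambda)|\le C(1+r(\lambda))^4e^{x_0b(\lambda)+y_0\hat b(\lambda)}.
\]
\item[(ii)] If $\im q\ge0$, $\re q\le1$ and $|q|\ge2$, then with $L=10|q|$,
\[
|h(q)|\le C(L+r(L))^{12}e^{x_0B(L)+y_0\hat B(L)}.
\]
\item[(iii)] For small $\delta>0$ the function $j$ is non-negative and integrable on $(0,\delta)$, and there is $\ell\ge0$ such that for all $t\ge0$
\[
\frac1{2\pi i}\oint_{|q|=\delta}e^{qt}h(q)\,dq=\ell+\int_0^\delta e^{-t\lambda}j(\lambda)\,d\lambda.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We rewrite \eqref{res} as
\begin{equation}\label{res2}
h(q)=\int_0^\infty[1/\kappa(q,\cdot)]v(z)\;[1/\hat\kappa(q,\cdot)]u(z)\,dz.
\end{equation}
By Lemma~\ref{bounds}, the right side is holomorphic in $\C^+$, if we use lines of integration to the right of $B(5|q|)$ and $\hat B(5|q|)$. Reflection gives the extension to the lower half-plane. By \eqref{planch},
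\begin{equation}\label{inner}
|h(q)|\le CN(q)^6e^{x_0B(5|q|)+y_0\hat B(5|q|)}.
\end{equation}
The same holds for $h_n$, and by dominated convergence $h_n\to h$ locally uniformly off $(-\infty,0]$.

By Lemma~\ref{hyper}, $h_n$ is continuous on $\{\im q\ge0\}\setminus\{0\}$. Since $1/\hat\kappa_n(q,0)=\kappa_n(q,0)/q$, the function $qh_n(q)$ has a limit $\ell_n\ge0$ at $0$. By \eqref{bdry} and Lemma~\ref{eigen}(ii), $h_n(-\lambda)$ converges, locally uniformly in $\lambda>0$, to
\begin{equation}\label{hb}
\int_0^\infty\Big[\frac{g_\lambda(\xi)}{\xi-\bar w}\Big]v\;\Big[\frac{\hat g_\lambda(\xi)}{\xi+w}\Big]u\,dz=\int_0^\infty(V'+wV)(W'-\bar wW)\,dz.
\end{equation}

Take a half-disc in $\C^+$ with centre $q_0<0$ and radius $\eta<|q_0|$. On its arc we have $|\eta^2-(q-q_0)^2|=2\eta\im q$. By \eqref{inner} for $h_n$, the functions $(\eta^2-(q-q_0)^2)^7h_n(q)$ converge uniformly on the boundary of the half-disc, and hence inside it. So $h$ is continuous up to the negative half-line, where it equals \eqref{hb}.

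As in \cite[Corollary~3]{KK}, the imaginary part of the integrand in \eqref{hb} is a derivative, namely $(VW)'\im w$. This gives the identity in (i). The bound in (i) follows from Lemma~\ref{eigen}(i) and \eqref{planch}, applied on the lines $\re\xi=b+1$ and $\re\xi=\hat b+1$.

For $\im q\ge1/2$, part (ii) follows from \eqref{inner}. For $\im q<1/2$, apply the maximum principle to $(1-(q'-q_0)^2)^7h(q')$ in the unit half-disc centred at $q_0=\re q$. Use \eqref{inner} on the arc and (i) on the diameter.

For (iii), choose $\delta\le1$ with $r(\delta)\max(x_0,y_0)<1/2$. By Lemma~\ref{eigen}(iv), $j_n\ge0$ on $(0,\delta)$ for large $n$. Shrinking the circle shows that (iii) holds for $h_n$, with $\ell_n$ and $j_n$. The left sides converge, because $h_n\to h$ uniformly on the circle. The case $t=0$ shows that the positive measures $\ell_n\delta_0+j_n(\lambda)d\lambda$ on $[0,\delta]$ have bounded mass. Since $j_n\to j$ locally uniformly on $(0,\delta]$, a subsequence converges weakly to a measure of the form $\ell\delta_0+j(\lambda)d\lambda$.
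\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}:}
Let $t_1>\max(\beta x_0,\hat\beta y_0)$. For each $\lambda$, at most one of $b(\lambda)$ and $\hat b(\lambda)$ is non-zero. So Proposition~\ref{P}(i) and \eqref{log} show that $e^{t_1q}h(q)$ is bounded on $(-\infty,-2]$. It is also bounded on the line $\re q=1$, because $H$ is bounded. By Proposition~\ref{P}(ii), it is of exponential type in the region $\{\im q\ge0,\ \re q\le1,\ |q|\ge2\}$. This region has opening $\pi/2$, so the Phragm\'en--Lindel\"of principle shows that $e^{t_1q}h(q)$ is bounded there.

Take $\phi\in C_c^\infty(t_1,\infty)$ and put $\Phi(q)=\int e^{qt}\phi(t)dt$. Then $|\Phi(q)|\le C(1+|q|)^{-2}e^{t_1\re q}$ for $\re q\le1$, and
\begin{equation}\label{inv}
\int H(t)\phi(t)\,dt=\frac1{2\pi i}\int_{1+i\R}h(q)\Phi(q)\,dq.
\end{equation}
The bounds above allow us to move the contour to the circle $|q|=\delta$ and the two sides of $(-\infty,-\delta]$. As $\phi$ is arbitrary and $H$ is right-continuous, Proposition~\ref{P} yields
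\[
H(t)=\ell+\int_0^\infty e^{-t\lambda}j(\lambda)\,d\lambda,\qquad t>t_1.
\]
In particular $\ell=\lim_{t\to\infty}H(t)$. If $u$ has compact support, this limit is $0$, because the concentration function of $X_t$ tends to $0$. If $u=1$, it is $\int v(x)\p_x(T_0=\infty)dx$.

It remains to remove the test functions. By Lemma~\ref{eigen}(i), (iii) and \eqref{log}, the integrand in \eqref{dens} has an integrable majorant for $t\ge t_1$, $x\le x_0$ and $y\le y_0$. The same is true in \eqref{surv} for $\lambda\ge\delta$. For $\lambda<\delta$, Lemma~\ref{eigen}(iv) bounds the integrand in \eqref{surv} by a multiple of $j(\lambda)$, where we choose $v\ne0$ supported to the right of $x$. Thus both integrals converge as claimed and are continuous in $x$ and $y$.

Fubini's theorem now gives \eqref{surv}, and \eqref{dens} integrated against $u$, for almost every $x<x_0$. The functions
\[
\E_0\big[u(x+X_t);\underline X_t>-x\big]\qquad\text{and}\qquad\p_x(T_0=\infty)
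\]
are left-continuous in $x$. For the first this is clear. The second equals $\p_0(\inf_tX_t>-x)$: the event that the infimum is $-x$ and is not attained has probability zero, since $X_t\to+\infty$ whenever the infimum is finite. So the identities hold for every $x<x_0$. \qed

\subsection{Proof of Theorem \ref{T2}}

\noindent{\bf Parts (i) and (ii):}
We prove that $t\ge\beta x_0$. The inequality $t\ge\hat\beta y_0$ in (ii) follows by exchanging the roles of $(v,\kappa)$ and $(u,\hat\kappa)$. We may assume that $\beta>0$.

Let $v$ be a bounded function on $(0,x_0)$. Let $u$ be a constant in case (i), and a bounded function on $(0,y_0)$ in case (ii). Write $h=h_{v,u}$. Split the integral defining $h$ at time $t$, and use the assumed representation on $(t,\infty)$. This shows that the bilinear form $h_{v,u}(q)$ extends holomorphically to $\C^+$, with
\begin{equation}\label{hyp}
|h_{v,u}(q)|\le Ce^{t|q|}(1+1/\im q)\,\|v\|_\infty\|u\|_\infty.
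\end{equation}

Let $\chi\in C_c^\infty(-2,x_0)$. Let $\phi=1$ in case (i). In case (ii), fix $\phi\in C_c^\infty(-2,y_0)$ equal to $1$ near $0$. Define $v_q$ and $u_q$ as the restrictions of $[\kappa(q,\cdot)]\chi$ and $[\hat\kappa(q,\cdot)]\phi$ to $(0,\infty)$. For $q>0$ we have $U_q\star v_q=\chi$ and $\hat U_q\star u_q=\phi$ on $(0,\infty)$, so by \eqref{res}
\begin{equation}\label{ident}
h_{v_q,u_q}(q)=\int_0^\infty\chi(z)\phi(z)\,dz.
\end{equation}
By Lemma~\ref{bounds}, $v_q$ and $u_q$ depend holomorphically on $q\in\C^+$, so \eqref{ident} holds there too. The same lemma gives $\|u_q\|_\infty\le CN(q)^3$.

We will use \eqref{ident} at a point $q$ for which $\kappa(q,\cdot)$ has a zero far to the right. Fix $\eps\in(0,1/2)$ and $x_1\in(0,x_0)$, and let $\lambda\to\infty$ along a sequence on which $b(\lambda)/\lambda\to\beta$. Define $\xi_0$ and $q_0$ by
\[
|\xi_0|=r(\lambda),\qquad\re\xi_0=(1-\eps)b(\lambda),\qquad\im\xi_0<0,\qquad q_0=\psi(\xi_0).
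\]
Then $|\im\xi_0|\ge\sqrt\eps\,b$. Lemma~\ref{spine}, applied at $\bar\xi_0$, gives
\[
\im q_0\ge c(1+r)^{-4},\qquad|q_0+\lambda|\le2\sqrt\eps\,\lambda.
\]
By \eqref{log}, both $r$ and $N(q_0)$ are $e^{o(\lambda)}$. By \eqref{two}, $\kappa(q_0,\xi_0)=0$.

Now take $\chi(z)=e^{-\xi_0z}\chi_0(z)$, where $\chi_0\in C_c^\infty(-2,x_0)$ is fixed and equals $1$ on $[-1,x_1]$. The right side of \eqref{ident} is $1/\xi_0+O(e^{-c\lambda})$, so its modulus is at least $1/(2r)$ for large $\lambda$. Integration by parts gives
\[
v_{q_0}=-[M]\big(e^{-\xi_0z}\chi_0'\big),\qquad M(\xi)=\frac{\kappa(q_0,\xi)}{\xi-\xi_0}.
\]
The function $M$ is holomorphic in the whole right half-plane. So the part of $\chi_0'$ supported in $(-2,-1]$ contributes nothing on $(0,\infty)$. For the remaining part $\chi_1$, supported in $[x_1,x_0)$, we integrate over the line $\re\xi=1$. There
\[
|M(\xi)|\le CN(q_0)^3(1+r),\qquad\Big|\int e^{(\xi-\xi_0)z}\chi_1(z)\,dz\Big|\le\frac{Ce^{-x_1\re\xi_0}}{|\xi-\xi_0|^2}.
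\]
Hence $\|v_{q_0}\|_\infty\le e^{o(\lambda)-x_1(1-\eps)b}$. Substituting into \eqref{hyp} and \eqref{ident}, we get
\[
x_1(1-\eps)b(\lambda)\le t(1+2\sqrt\eps)\lambda+o(\lambda).
\]
Divide by $\lambda$ and pass to the limit. Then let $\eps\to0$ and $x_1\to x_0$. \qed

\medskip
\noindent{\bf Part (iii):}
If \eqref{H} fails, Lemma~\ref{spine} provides a constant $A$ and a sequence $r\to\infty$ such that $\sup_{|z|\le r}|\Psi(z)|\le A\ln r$. We use Pruitt's maximal inequality in the form \cite[Section~5.1]{BSW}
\[
\p_0\Big(\sup_{s'\le\tau}|X_{s'}|>1/r\Big)\le C_0\tau\sup_{|z|\le r}|\Psi(z)|.
\]
Divide $[0,s]$ into $k=\lceil2C_0As\ln r\rceil$ equal intervals. By independence of increments,
\[
\p_0\Big(\sup_{s'\le s}|X_{s'}|\le k/r\Big)\ge2^{-k}\ge\tfrac12r^{-2C_0As}.
\]
If $P_s(x,dy)$ had a bounded density near $x$, the left side would be $O(k/r)$. This is impossible when $2C_0As<1$. \qed

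\medskip
\noindent{\bf Proof of Corollary \ref{C1}:}
Theorem~\ref{T1} and the majorant found in its proof show that (b) implies (a). Parts (iii) and (ii) of Theorem~\ref{T2} give the converse. If $|\Psi(z)|/z\to\infty$, then $r(\lambda)=o(\lambda)$ by Lemma~\ref{spine}(ii), so (b) holds. \qed

\section{Stable processes}\label{S3}

In the setting of Theorem~\ref{T3} we have $\psi(z)=-(e^{-\pi i\rho}z)^\alpha$ for $z\in\C^+$. We check in Appendix~\ref{app} that
\begin{equation}\label{match}
\begin{aligned}
F_\lambda(x)\hat F_\lambda(y)\im w(\lambda)&=\tfrac2\alpha\lambda^{1/\alpha-1}F(\lambda^{1/\alpha}x)\hat F(\lambda^{1/\alpha}y),\\
F_\lambda(x)\hat g_\lambda(0)r(\lambda)^{-2}\im w(\lambda)&=\tfrac{\pi K}\alpha\lambda^{-1}F(\lambda^{1/\alpha}x).
\end{aligned}
\end{equation}

\noindent{\bf Proof of Theorem \ref{T3}:}
We have $p\varphi<\pi/2$, so we can choose $\varphi'\in(\varphi,\pi/(2p))$. Let $\re\xi>0>\im\xi$. Then either $\im\psi(\xi)\le0$ or $\pi-\alpha\varphi<\arg\psi(\xi)<\pi$. Hence $|q-\psi(\xi)|\ge c\im q$ whenever $0<\arg q\le\pi-\alpha\varphi'$. For these $q$ we have $\Delta(q,\xi)\ge c/N(q)$ in the whole half-plane $\re\xi>0$. The same is true for the dual process, because $\hat B=0$. So we may use the lines $\re\xi=1$ in \eqref{res2}, and $|h(q)|\le CN(q)^6$ in this sector.

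Let $\mathcal C$ be the boundary of $\Omega=\{|q|>\delta,\ |\arg(-q)|<\alpha\varphi'\}$, oriented from the lower ray to the upper one. Deforming the contour in \eqref{inv} and using Proposition~\ref{P}(iii), we obtain for every $t>0$
\[
H(t)=\ell+\int_0^\delta e^{-t\lambda}j(\lambda)\,d\lambda+\frac1{2\pi i}\int_{\mathcal C_+\cup\,\mathcal C_-}e^{qt}h(q)\,dq.
\]
Here $\mathcal C_\pm$ are the parts of $\mathcal C$ in the upper and lower half-planes, and both lie in $\{\re q\le-c\}$. Letting $t\to\infty$ gives $\ell=0$, because $T_0<\infty$ almost surely.

Insert the factor $\exp(-\eps(-q)^{p/\alpha})$ in the last integral. In $\Omega$ its modulus is at most $\exp(-\eps\cos(p\varphi')|q|^{p/\alpha})$, while Proposition~\ref{P}(ii) gives $|h(q)|\le C\exp(C|q|^{1/\alpha})$. Since $p>1$, we can collapse $\mathcal C_\pm$ onto the two sides of the cut. By dominated convergence on $\mathcal C$ and on $(0,\delta)$,
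\[
H(t)=\lim_{\eps\downarrow0}\int_0^\infty e^{-t\lambda-\eps\lambda^{p/\alpha}}j(\lambda)\,d\lambda.
\]
By \eqref{match} and the substitution $\lambda\mapsto\lambda^\alpha$, this is the first and third formula of the theorem, integrated against $v$ and $u$.

We now evaluate the limits pointwise. By \cite[Lemma~4]{KK}, $F(x)=O(x^{\alpha\hat\rho})$ as $x\to0$. Thus $G(0)=\sin\theta$ and $G(0)-G(x)=O(x^{\alpha\hat\rho})$. In the third formula we write
\[
F(\lambda x)=\im\big[e^{i\theta}\exp(\lambda xe^{\pi i\rho})\big]-G(\lambda x).
\]
In the first we use the equivalent form
\[
F(\lambda x)=\im\big[e^{i\theta}(\exp(\lambda xe^{\pi i\rho})-1)\big]+G(0)-G(\lambda x).
\]
For fixed $\eps>0$, rotate the ray of integration to $e^{i\varphi}\R_+$ in the terms containing $\exp(\lambda xe^{\pi i\rho})$. This is legitimate because $p>1$, $p\varphi<\pi/2$, and $\hat F$ is holomorphic and bounded in the sector $0\le\arg z\le\varphi$. To see the last fact, note that $\hat G$ is bounded in the right half-plane and that $\re(ze^{\pm\pi i\hat\rho})\le0$ in the sector.

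The rotation turns $\exp(\lambda xe^{\pi i\rho})$ into $e^{i\lambda x}$, and $\lambda^\alpha$ into $\Psi(\lambda)$. We have $\re\Psi(\lambda)=\lambda^\alpha\cos(\alpha\varphi)>0$. So all the integrands now have integrable majorants that do not depend on $\eps$. As $\eps\to0$, the integrals converge, locally uniformly in $x$ and $y$, to the expressions in the second and fourth lines of the theorem. These are continuous, and we remove the test functions as in the proof of Theorem~\ref{T1}. \qed

\section{Conclusion}\label{S4}

For processes with completely monotone jumps, condition \eqref{H} and the numbers $\beta,\hat\beta$ decide whether the killed transition density has a spectral expansion, and from what time on. Three questions are not answered here. First, Theorem~\ref{T2} concerns intervals and rectangles, so it does not exclude that a formula happens to hold at particular points beyond the threshold. Second, we have not shown that \eqref{H} is necessary for \eqref{surv}, and we do not expect it to be. Third, we sum the divergent expansions only for stable processes. Some restriction is unavoidable there: for a subordinator $w(\lambda)$ is always real, so the integrand in \eqref{dens} vanishes identically.

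\appendix
\section{The double sine function}\label{app}

The double sine function is meromorphic and satisfies
\[
S_2(z+1)=\frac{S_2(z)}{2\sin(\pi z/\alpha)},\qquad S_2(z+\alpha)=\frac{S_2(z)}{2\sin\pi z},\qquad S_2(z)S_2(1+\alpha-z)=1;
\]
see \cite[Appendix~A]{KK}. In particular, $S_2(\alpha\rho)S_2(\alpha\hat\rho)=2\sin\pi\rho$. Theorem~3(i) of \cite{KK} states that
\begin{equation}\label{KKL}
\Lap F(z)=\tfrac{\sqrt\alpha}2S_2(\alpha\rho)\,z^{-(\alpha\hat\rho+1)/2}\prod_\pm S_2\Big(1+\frac\alpha2+\frac{\alpha\hat\rho}2\pm\frac{i\alpha\ln z}{2\pi}\Big),
\end{equation}
with the dual formula for $\hat F$. The asymptotics of $S_2$ given there show that $\Lap\hat F(0+)=\frac{\sqrt\alpha}2S_2(\alpha\hat\rho)=\pi K/2$.

To prove \eqref{match}, let $w=e^{\pi i\rho}$ and $g(\xi)=(\xi-w)(\xi-\bar w)\Lap F(\xi)$. Write $G=\Lap\Gamma$, where $\Gamma$ is a positive measure of mass $\sin\theta$. The definition of $F$ gives
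\[
\im g(\xi)=\im\xi\int\frac{|s+w|^2}{|s+\xi|^2}\,\Gamma(ds),
\]
and $g\ge0$ on $(0,\infty)$ by \eqref{KKL}. So $g$ is a complete Bernstein function, and so is its dual $\hat g$.

For $z\in\C^+$ put $\zeta_\pm=\alpha\rho/2\pm i\alpha\ln z/(2\pi)$. By the reflection formula, the four double sines depending on $z$ in $\Lap F(z)\Lap\hat F(-z)$ combine into
\[
\frac{S_2(1+\zeta_-)}{S_2(\zeta_-)}\cdot\frac{S_2(1+\alpha+\zeta_+)}{S_2(\zeta_+)}=\frac{-1}{8\sin(\pi\zeta_-/\alpha)\sin(\pi\zeta_+/\alpha)\sin\pi\zeta_+}.
\]
Moreover,
\[
4\sin\frac{\pi\zeta_-}\alpha\sin\frac{\pi\zeta_+}\alpha=\frac{(z-w)(z-\bar w)}z,\qquad2\sin\pi\zeta_+=-ie^{\pi i\alpha\rho/2}z^{-\alpha/2}(1+\psi(z)).
\]
Therefore
\[
g(z)\hat g(-z)=\frac{\alpha\sin\pi\rho}2\cdot\frac{(z-w)(z-\bar w)}{1+\psi(z)}.
\]
By the uniqueness of the factorization, $F(x)\hat F(y)=\frac12\alpha\sin(\pi\rho)F_1(x)\hat F_1(y)$. By scaling,
\[
F_\lambda(x)\hat F_\lambda(y)=\lambda^{-1}F_1(\lambda^{1/\alpha}x)\hat F_1(\lambda^{1/\alpha}y).
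\]
This gives the first identity in \eqref{match}. The second follows by taking the Laplace transform in $y$ and letting its argument tend to $0$.

\end{document}
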